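# Müller's torsion asymptotics for incomplete hyperbolic structures and arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $V_m=\mathrm{Sym}^m\mathbb C^2$, $j=m/2$, and
$$c_m=\frac{3m^2+6m+2}{12\pi}.$$
Torsion is a positive real number. For an acyclic based complex $C_3\to C_2\to C_1\to C_0$ it is
$$T=\frac{\det'\partial_1\,\det'\partial_3}{\det'\partial_2},\tag{1}$$
where $\det'$ is the product of the nonzero singular values. On a closed 3-manifold $X$ with unimodular coefficients, it equals the analytic torsion $T_X$ [Mü1].

### Known results

Let $X=\Gamma\backslash\mathbb H^3$ be closed, with $\Gamma\subset\mathrm{SL}_2(\mathbb C)$. Müller [Mü2] proved
$$-\log T_X(V_m)=\frac{\operatorname{vol}X}{4\pi}m^2+O(m).$$
Let $\lambda_\gamma$ be the eigenvalue of $\gamma$ of modulus less than 1. For a representation $\chi$ of $\Gamma$, put
$$F_m(\chi)=\prod_{\gamma}\prod_{k\ge1}\det\bigl(1-\chi(\gamma)\lambda_\gamma^{m+2k}\bigr),$$
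where $\gamma$ runs over the primitive conjugacy classes. Park ([P1], [P2, Theorem 3.1]) made Müller's formula exact:
$$-\log T_X(V_m)=c_m\operatorname{vol}X+\log|F_m(1)|\qquad(m\ge4).\tag{2}$$

The best extensions in dimension three that I know go in two directions.

* **Other hyperbolic structures.** Menal-Ferrer and Porti [MP] obtained the leading term for complete cusped manifolds. Bénard, Dubois, Heusener and Porti [BDHP] added unitary characters. Park [P2] found exact formulas for complete cusped manifolds. He conjectured that his formula for even $m$ extends to nearby incomplete structures [P2, Conjecture 1.2].
* **Other coefficients.** For closed $X$ and $V_m\otimes\chi$ with $\chi$ non-unitary, the leading term comes from Bismut, Ma and Zhang [BMZ]. Q. Ma [Ma] proved that a full expansion in powers of $1/m$ exists, with locally computable coefficients.

This paper determines the whole expansion in both directions.

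### Incomplete structures

Let $M$ be an oriented finite-volume hyperbolic 3-manifold with cusp tori $\Sigma_1,\dots,\Sigma_h$, where $h\ge1$. Fix oriented bases $\mu_i,\nu_i$ of $\pi_1\Sigma_i$.

A hyperbolic structure on $M$ has *Dehn surgery type* if each end has coordinates
$$(z,y)\in\mathbb C/(\mathbb Z+\mathbb Z\tau_i)\times[y_0,\infty),\qquad \operatorname{Im}\tau_i>0,$$
in which $\mu_i,\nu_i$ correspond to $1,\tau_i$ and the developing map to upper half-space is
$$(z,y)\mapsto\Bigl(\frac{e^{u_iz}-1}{u_i},\ y|e^{u_iz}|\Bigr).\tag{3}$$
The complex lengths of $\mu_i,\nu_i$ are $u_i$ and $v_i=\tau_iu_i$. A cusp has $u_i=0$. A cone singularity with meridian $\mu_i$, angle $\alpha$ and length $\ell$ has $u_i=\sqrt{-1}\,\alpha$ and $\operatorname{Re}v_i=-\ell$.

A *Dehn family* is a connected complex manifold $D$ parametrizing such structures $M_x$, with lifted holonomies $\rho_x:\pi_1M\to\mathrm{SL}_2(\mathbb C)$, subject to two conditions.

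* Locally on $D$, the developing maps and end coordinates vary smoothly, and $\rho_x,u_i,\tau_i$ vary holomorphically.
* Near a point $0\in D$, it is Thurston's deformation space of the complete structure, with coordinates $u=(u_1,\dots,u_h)$ [Th, NZ].

For example, every closed oriented hyperbolic cone-manifold that is singular along a nonempty link, with cone angles at most $\pi$, lies in a Dehn family [Ko, HK]. The representations $\rho_x$ are in general not discrete. Put
$$W(x)=\operatorname{vol}M_x+\frac14\sum_i\operatorname{Im}(\bar u_iv_i).$$
The Schläfli formula [NZ, Ho] says that $dW=\frac14\sum\operatorname{Im}(v_i\,du_i-u_i\,dv_i)$. So $W$ is pluriharmonic.

Let $\epsilon_i=\frac12\operatorname{tr}\rho_0:\pi_1\Sigma_i\to\{\pm1\}$. We define the torsion $T_m(x)$ of $M$ with coefficients $\mathrm{Sym}^m\rho_x$ as in [MP, P2].

* **Even $m$.** Let $w_i$ span the $\pi_1\Sigma_i$-invariants of $V_m$. Call $x$ *$m$-regular* if the classes $w_i\otimes\mu_i$ and $w_i\otimes\Sigma_i$ form a basis of $H_*(M;V_m)$. Then $T_m(x)$ is the torsion in this basis. Equivalently, attach formal 2-cells and 3-cells along these cycles and apply (1). Put $\Theta_i=\eta(\tau_i)^2$, where $\eta$ is Dedekind's function.
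* **Odd $m$.** We assume that every $\epsilon_i$ is nontrivial. Such lifts always exist, and for a knot complement every lift qualifies [MP]. Call $x$ *$m$-regular* if $H_*(M;V_m)=0$. Put $\Theta_i=\vartheta(\tau_i)/\eta(\tau_i)$. Here $\vartheta$ is the Jacobi theta constant $\vartheta_2,\vartheta_3,\vartheta_4$ for $(\epsilon_i(\mu_i),\epsilon_i(\nu_i))=(1,-1),(-1,-1),(-1,1)$ respectively.

**Theorem A.** Let $K$ be a compact subset of a Dehn family. There are $m_0,c>0$ such that for $m\ge m_0$ every $x\in K$ is $m$-regular, and uniformly on $K$,
$$-\log T_m(x)=c_mW(x)+\sum_{i=1}^h\log|\Theta_i(x)|+O(e^{-cm}).$$

This proves the large-$m$ form of Park's conjecture, with the Euler product replaced by $1+O(e^{-cm})$. It holds on the whole family and for both parities. I do not prove the conjectured identity for fixed $m$. Proposition 6 shows that its logarithmic modulus holds for Taylor coefficients of degree less than $\lfloor m/40\rfloor$ at the complete structure.

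For a cone-manifold in a Dehn family, with angles $\alpha_i$ and singular lengths $\ell_i$, the theorem gives
$$\lim_{m\to\infty}\frac{-\log T_m}{m^2}=\frac1{4\pi}\Bigl(\operatorname{vol}+\frac14\sum_i\alpha_i\ell_i\Bigr).$$
It also shows that on closed manifolds, the growth rate for a general representation need not be given by the volume of that representation.

**Corollary.** Let $M$ be a hyperbolic knot complement and let $k\ge2$. Infinitely many closed hyperbolic fillings $X$ of $M$ carry a cone metric of angle $2\pi k$ along the core, whose holonomy $\rho':\pi_1X\to\mathrm{SL}_2(\mathbb C)$ satisfies
$$\lim_{m\to\infty,\ m\text{ odd}}\frac{-\log T_X(\mathrm{Sym}^m\rho')}{m^2}=\frac1{4\pi}\Bigl(\operatorname{Vol}(\rho')+\frac\pi2(k-1)\ell\Bigr).$$
Here $\operatorname{Vol}(\rho')$ is the volume of the cone metric and $\ell>0$ is the core length.

### Arbitrary coefficients

Let $X$ be closed and let $\chi:\Gamma\to\mathrm{GL}_r(\mathbb C)$ be any representation. Choose a Hermitian metric $H$ on its flat bundle and put $\omega_\chi=H^{-1}\nabla H$. The Borel–Kamber–Tondeur volume
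$$\operatorname{Vol}(\chi)=\pm\frac{i}{12}\int_X\operatorname{tr}\omega_\chi^3$$
is real and independent of $H$. The sign is chosen so that $\operatorname{Vol}(V_1)=\operatorname{vol}X$.

**Theorem B.** For every $\chi$ and all sufficiently large $m$, the representation $V_m\otimes\chi$ is acyclic and
$$-\log T_X(V_m\otimes\chi)=r\,c_m\operatorname{vol}X+\frac{\operatorname{Vol}(\chi)}{2\pi}+\log|F_m(\chi)|.$$
The last term is $O(e^{-m\ell_0/2})$, where $\ell_0$ is the systole of $X$.

For $\chi=1$ this is (2) for large $m$. In general it shows that the expansion of [Ma] terminates. It also shows that torsion determines the volume of every representation:
$$\operatorname{Vol}(\chi)=2\pi\lim_{m\to\infty}\log\frac{T_X(V_m)^r}{T_X(V_m\otimes\chi)}.$$

The proofs of Theorems A and B share only the following lemma.

## 2. A Bochner estimate

Let $o\in\mathbb H^3$ be the fixed point of $\mathrm{SU}(2)$. On a hyperbolic 3-manifold, complete or not, give the flat bundle $V_m$ its admissible metric: the norm of $v$ over $g\cdot o$ is $|g^{-1}v|$.

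**Lemma 1.** For $m\ge14$ and compactly supported $V_m$-valued forms $\omega$,
$$\|(d+d^*)\omega\|\ge\tfrac m4\|\omega\|.$$

*Proof.* The Matsushima–Murakami formula [MM] is local. It writes $(d+d^*)^2$ as a nonnegative operator plus
$$\sum_aJ_a^2+\sum_{a\ne b}e^a\wedge\iota_b\,[J_a,J_b],$$
where $J_1,J_2,J_3$ are the Hermitian spin-$j$ matrices. The first sum is $j(j+1)$, and each commutator has norm $j$. So the total is at least $j^2-5j\ge j^2/4$. ∎

In particular, if $(d+d^*)\omega=0$ and $\phi$ has compact support, then
$$\|\phi\omega\|\le\tfrac4m\bigl\||d\phi|\,\omega\bigr\|.\tag{4}$$

## 3. Proof of Theorem A

On the $m$-regular set, the error
$$E_m=-\log T_m-c_mW-\sum_i\log|\Theta_i|$$
is pluriharmonic, because $T_m$ is locally the modulus of a nonvanishing holomorphic function.

We first show that $E_m$ is defined and at most $Cm^2$ on domains independent of $m$. We then use Dehn fillings to compute its Taylor series at $0$ up to order $m/40$. These two facts force exponential decay.

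Constants $C$ are independent of $m$ and locally uniform in $x$. Constants in $O_m(\cdot)$ may depend on $m$.

### 3.1. The ends

Drop the index $i$, and put
$$A=\begin{pmatrix}u/2&1\\0&-u/2\end{pmatrix},\qquad a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$
The map (3) is $e^{zA}a_y\cdot o$. A lattice element $\sigma$ has holonomy $\epsilon(\sigma)e^{\sigma A}$.

Write sections of $V_m$ as $e^{zA}f$, where $f(z+\sigma,y)=\epsilon(\sigma)^mf(z,y)$. The flat connection, the fibre norm and the hyperbolic metric become
$$d+A\,dz,\qquad |a_y^{-1}f|,\qquad \frac{|dz|^2}{y^2}+\Bigl(\frac{dy}y+\operatorname{Re}(u\,dz)\Bigr)^2.\tag{5}$$

The *weights* $-j,\dots,j$ of $V_m$ are the eigenvalues of $\operatorname{diag}(\frac12,-\frac12)$. Let $V^+$ be the sum of the nonnegative weight spaces. It is $A$-stable, and the norms of its vectors do not increase with $y$.

Let $(\cdot,\cdot)$ be the invariant bilinear form on $V_m$. For even $m$, the kernel of $A$ is spanned by $w$, the $j$-th power of $A$ regarded as a quadratic form in $\mathfrak{sl}_2\cong V_2$. We have
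$$w\in V^+,\qquad \operatorname{im}A=w^\perp,\qquad (w,w)=O_m(|u|^m).\tag{6}$$
The second statement holds because $A$ is skew for the form. The third holds because $(w,w)$ is an invariant polynomial of degree $m$ in $A$, hence a multiple of $(\det A)^j$.

### 3.2. Uniform regularity

**Proposition 2.** For large $m$, all points of a given compact subset of $D$ are $m$-regular.

*Proof.* Work near one point of $D$. Let $N'\subset N$ be the truncations of $M$ at heights $y_0+1$ and $y_0+2$. Applying (4) with three nested cutoffs shows that every closed and coclosed form on $N$ satisfies
$$\|\omega\|_{N'}\le Cm^{-3}\|\omega\|_N.\tag{7}$$

*Degree zero.* On each end, a flat section $s$ is zero if $m$ is odd, and a multiple of $w\in V^+$ if $m$ is even. Hence $\|s\|_N\le C\|s\|_{N'}$. By (7), $H^0=0$ for large $m$.

*Degree one.* Take a class in $H^1(N;V_m)$. If $m$ is even, assume that it vanishes on every $w_i\otimes\mu_i$. We show that the class is zero. Let $\omega$ be its harmonic representative with absolute boundary conditions, which minimizes the norm in the class.

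On each end, choose $y_1\in[y_0,y_0+1]$ so that the restriction $\omega_1$ of $\omega$ to the torus $y=y_1$ satisfies $\|\omega_1\|\le C\|\omega\|_{N'}$. We claim that
$$\omega_1=d_\Sigma f+b,\qquad \|f\|\le Cm\|\omega_1\|,\qquad \|d_\Sigma f\|+\|b\|\le Cm^2\|\omega_1\|,\tag{8}$$
where $d_\Sigma$ is the twisted differential on the torus and $b$ is a closed $V^+$-valued form with constant coefficients.

Expand $\omega_1$ in Fourier modes. If $\iota$ is contraction with $\partial_{\bar z}$, then (5) gives $d_\Sigma\iota+\iota d_\Sigma=\partial_{\bar z}$. On the nonconstant modes, $\partial_{\bar z}^{-1}$ is bounded independently of $m$. These modes therefore have the primitive $\partial_{\bar z}^{-1}\iota\omega_1$, of norm at most $C\|\omega_1\|$. For odd $m$ there is no constant mode, since $\epsilon\ne1$, and (8) follows.

For even $m$, let $\alpha\,dz+\beta\,d\bar z$ be the constant mode. It is closed, so $\beta\in\mathbb Cw$. The period condition says that $g=\alpha+\beta$ is orthogonal to $w$. By (6), $g=A\xi$ for some $\xi$. Let $\xi^-$ be the negative-weight part of $\xi$. Then
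$$b=(\alpha-A\xi^-)\,dz+\beta\,d\bar z$$
is closed and $V^+$-valued. Since $\|A\|\le Cm$, it suffices to show $|\xi^-|\le Cm|g|$.

In an orthonormal weight basis at height $y_1$,
$$g_k=uk\,\xi_k+t_k\,\xi_{k-1},\qquad t_k=y_1^{-1}\sqrt{(j+k)(j-k+1)},\qquad \xi_{-j-1}=0.$$
On the range $-j<k\le0$, the numbers $t_k\ge1/y_1$ increase, while $|uk|$ does not increase. Let $k^*$ be the largest $k$ in this range with $|uk|\ge t_k$. If there is none, put $k^*=-j$. Then:

* $|\xi_{-1}|\le y_1|g_0|$, and $|\xi_{k-1}|\le|\xi_k|+y_1|g_k|$ for $k^*<k<0$;
* if $k^*>-j$, then $|\xi_k|\le|\xi_{k-1}|+y_1|g_k|$ for $-j\le k\le k^*$.

So $|\xi_k|\le y_1\sum_l|g_l|$ for all $k<0$. This proves (8).

Extend $f$ and $b$ independently of $y$. Let $\phi(y)$ fall from $1$ to $0$ on $[y_1,y_1+1/m]$, with $|\phi'|\le2m$. On this interval the fibre norms change by a bounded factor. Define $\omega'$ to be $\omega$ below height $y_1$, and $d(\phi f)+b$ above it.

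The tangential components agree at $y_1$. Hence $\omega'$ is weakly closed, and it differs from $\omega$ by the differential of a Lipschitz section. By minimality, (8) and (7),
$$\|\omega\|_N\le\|\omega'\|_N\le Cm^2\|\omega\|_{N'}\le Cm^{-1}\|\omega\|_N.$$
So $\omega=0$ for large $m$.

*Conclusion.* The module $V_m$ is self-dual and $N$ has Euler characteristic zero. Thus $H_0=H_3=0$ and $\dim H_1=\dim H_2$. For odd $m$, all homology vanishes. For even $m$, we have shown that the classes $w_i\otimes\mu_i$ span $H_1$. Since $H_3(N,\partial N)\cong H^0(N)=0$, the classes $w_i\otimes\Sigma_i$ are independent in $H_2$. So both families are bases. ∎

### 3.3. An a priori bound

**Proposition 3.** On each compact subset of $D$, we have $E_m\le Cm^2$ for large $m$.

*Proof.* Fix $g\in\pi_1M\setminus\pi_1\Sigma_1$. Let $Y\subset D$ be the set where either $u_1=0$, or $\rho_x(g)$ preserves the line in $\mathfrak{sl}_2$ fixed by $\pi_1\Sigma_1$. This is a proper analytic subset. Apply the maximum principle on small discs whose boundaries avoid $Y$, using Proposition 2. It then suffices to prove the bound locally off $Y$.

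Near such a point, choose a loxodromic $\gamma\in\pi_1\Sigma_1$ and put $\gamma'=g\gamma g^{-1}$. Suppose both elements move a unit vector of $V_m$ by at most $\varepsilon$. Diagonalizing them shows that this vector is within $e^{Cm}\varepsilon$ of each of their fixed spaces.

For odd $m$, these spaces are zero. For even $m$, they are spanned by $q_1^j$ and $q_2^j$, where $q_1,q_2$ are non-proportional nondegenerate quadratic forms. Evaluating at a root of $q_1$ that is not a root of $q_2$ shows that these lines make an angle of at least $e^{-Cm}$. In both cases, $\varepsilon\ge e^{-Cm}$ after enlarging $C$.

Now apply (1) to a triangulation of $N$, with the formal cells attached and $|w_i|=1$ if $m$ is even. The matrices have size $O(m)$ and norm at most $e^{Cm}$. Hence $\det'\partial_2\le e^{Cm^2}$.

The transpose of $\partial_1$ is the coboundary on 0-cochains of the 1-skeleton. The block of $\partial_3$ from tetrahedra to interior faces is the same operator for the dual 1-skeleton. Both graphs are connected and carry $\pi_1M$. The bound on $\varepsilon$ therefore shows that both operators have all singular values at least $e^{-Cm}$.

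The formal 3-cells map to cycles on distinct boundary tori. So $\partial_3$ is block triangular and satisfies a bound of the same form. Thus $\det'\partial_1\det'\partial_3\ge e^{-Cm^2}$, and the claim follows. ∎

### 3.4. Filling points

Assume from now on that $m\ge40$ and that a fixed neighbourhood of $0$ is $m$-regular.

A *filling point* is a small $u$ with $p_iu_i+q_iv_i=2\pi\sqrt{-1}$ for coprime integers $p_i,q_i$, for every $i$. Write $\sigma_i=p_i+q_i\tau_i$. For odd $m$, we also require $\epsilon_i(\sigma_i)=-1$. By Thurston's theorem, the completion of $M_u$ is a closed hyperbolic manifold $X_u$, and the local system $V_m$ extends to it.

Let $\mathcal P_u$ be the set of primitive conjugacy classes of $\pi_1X_u$ other than the cores $\kappa_i^{\pm1}$. The following computation is that of [MP] and [P2], with an explicit error term.

**Lemma 4.** At filling points,
$$E_m(u)=\sum_{\gamma\in\mathcal P_u}\sum_{k\ge1}\log|1-\lambda_\gamma^{m+2k}|+O_m(|u|^m).$$

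*Proof.* For even $m$, let $T^\sigma_m$ be the torsion defined with $\sigma_i$ in place of $\mu_i$. For odd $m$, put $T_m^\sigma=T_m$.

Each filling adds one 2-cell and one 3-cell, with relative boundary map $\kappa_i-1$. For even $m$, their $w_i$-components are exactly the formal cells. Multiplicativity of torsion gives
$$T_{X_u}(V_m)=T^\sigma_m\prod_i\prod_{\substack{0<n\le m\\ n\equiv m\ (2)}}|1-\lambda_{\kappa_i}^{n}|\,|1-\lambda_{\kappa_i}^{-n}|.\tag{9}$$

Insert (2). Consider one core, of length $\ell$, and put $\lambda=\lambda_\kappa$. Its factors in (9) and in $F_m(1)$ together contribute to $-\log T_m^\sigma$ the amount
$$\frac\ell2\sum_{\substack{0<n\le m\\n\equiv m\ (2)}}n+2\sum_{\substack{n>0\\n\equiv m\ (2)}}\log|1-\lambda^n|.\tag{10}$$

Let $\tau'$ be the modulus of the peripheral lattice in the oriented basis $(\sigma,\kappa)$. Then $\lambda=\epsilon(\kappa)e^{\pi i\tau'}$. Let $\Theta'$ denote $\Theta$ computed in this basis. By the product formulas for $\eta$ and $\vartheta$, the two terms of (10) are:

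* $\ell m(m+2)/8$ and $\log|\Theta'|+\ell/12$, for even $m$;
* $\ell(m+1)^2/8$ and $\log|\Theta'|-\ell/24$, for odd $m$.

In both cases (10) equals $\frac\pi2c_m\ell+\log|\Theta'|$. Since $\operatorname{Im}(\bar u_iv_i)=2\pi\ell_i$, we obtain
$$-\log T_m^\sigma=c_mW+\sum_i\log|\Theta_i'|+\sum_{\gamma\in\mathcal P_u}\sum_{k\ge1}\log|1-\lambda_\gamma^{m+2k}|.$$

For odd $m$, the modular transformation laws give $|\Theta_i'|=|\Theta_i|$, and the proof is complete. For even $m$, they give $|\Theta'_i|=|\sigma_i||\Theta_i|$, and we must compare $T_m^\sigma$ with $T_m$.

Choose closed forms $\omega^1,\dots,\omega^h$, continuous in $u$, representing the basis dual to the $w_i\otimes\mu_i$. The constant mode of $\omega^l$ on $\Sigma_i$ is $\alpha\,dz+\beta w_i\,d\bar z$, with a scalar $\beta=O_m(1)$ and
$$(\alpha,w_i)+\beta(w_i,w_i)=\delta_{il}.$$
By (6), its period on $w_i\otimes\sigma_i$ is
$$\sigma_i(\alpha,w_i)+\bar\sigma_i\beta(w_i,w_i)=\sigma_i\bigl(\delta_{il}+O_m(|u|^m)\bigr).$$
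Hence $-\log T^\sigma_m=-\log T_m+\sum\log|\sigma_i|+O_m(|u|^m)$. The terms $\log|\sigma_i|$ cancel. ∎

### 3.5. Closed geodesics

Let $\mathcal P$ be the set of primitive non-peripheral conjugacy classes of $\pi_1M$. For $\gamma\in\mathcal P$, let $\ell(\gamma)\ge\ell_0>0$ be its length in the complete metric.

**Lemma 5.** There are $\delta,C>0$ with the following properties.

(a) On the ball $|u|\le\delta e^{-2\ell(\gamma)}$, the matrix $\rho_u(\gamma)$ has a holomorphic eigenvalue $\lambda_\gamma(u)$ with $|\lambda_\gamma(u)|\le e^{-\ell(\gamma)/4}$.

(b) Let $u$ be a sufficiently small filling point, and put $L=\frac1{10}\log(1/|u|)$. Then $\{\gamma\in\mathcal P:\ell(\gamma)\le2L\}$ maps injectively to $\mathcal P_u$. The image contains every class of $\mathcal P_u$ of length at most $L$.

(c) For such $u$, both $\mathcal P$ and $\mathcal P_u$ have at most $Ce^{2t}$ elements of length at most $t$.

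*Proof.* Let $N_0$ be the truncation of $M$ at height $y_0$. Use fixed coordinates $(s_1,s_2,y)$ on the ends, with $z=s_1+\tau(u)s_2$. Identify the flat $\mathbb C^2$-bundles smoothly in $u$, using §3.1 on the ends.

Measure in the complete structure. By (5), the connections satisfy $|\nabla_u-\nabla_0|\le C|u|y$ on the ends, and $|\nabla_u-\nabla_0|\le C|u|$ on $N_0$. Also by (5), for small $\delta$ and $u$ the metrics $g_u,g_0$ are 2-bilipschitz on the truncation $U$ of $M$ at height $\delta/|u|$.

(a) A closed $g_0$-geodesic of length $\ell$ meets $N_0$, so it stays below height $y_0e^{\ell/2}$. Parallel transport by $\nabla_0$ over a distance $t$ has norm at most $e^{t/2}$. For $|u|\le\delta e^{-2\ell}$, Gronwall's inequality gives
$$|\operatorname{tr}\rho_u(\gamma)-\operatorname{tr}\rho_0(\gamma)|\le2e^{\ell/2}\bigl(\exp(C|u|\ell e^{\ell/2})-1\bigr)\le C'\delta.$$
The map $\lambda\mapsto\lambda+\lambda^{-1}$ sends the circles $|\lambda|=e^{-\ell/2}$ and $|\lambda|=e^{-\ell/4}$ to ellipses. Their distance is bounded below for $\ell\ge\ell_0$. So (a) holds for small $\delta$.

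(b) The $g_u$-distance from $N_0$ to $\partial U$ is at least $5L-O(1)$. Hence any loop in $X_u$ of length at most $4L$ that meets $N_0$ lies in $U$.

A $g_0$-geodesic $\gamma$ of length at most $2L$ has $g_u$-length at most $4L$. By convexity of the distance function, it can be homotoped in $X_u$ to a closed geodesic or a point through loops of length at most $4L$.

Suppose some loop of this homotopy misses the interior of $N_0$. Up to the first such time, the homotopy lies in $U$. Then $\gamma$ is peripheral in $M$, which is false. So the entire homotopy lies in $U$, and it ends at a closed geodesic meeting $N_0$.

This geodesic is not a core. It is primitive, because $\gamma$ is primitive in $\pi_1M$. It also determines $\gamma$, which gives injectivity.

Conversely, a geodesic in $\mathcal P_u$ meets $N_0$, because $X_u\setminus N_0$ is a union of solid tori. If its length is at most $L$, it lies in $U$. It then represents a class of $\mathcal P$ of length at most $2L$.

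(c) All these geodesics meet $N_0$, whose diameter is uniformly bounded. A base point of $N_0$ has an embedded ball of uniform radius. The bound follows by packing lifts of this ball into a ball of radius $t+C$ in $\mathbb H^3$. ∎

### 3.6. Taylor coefficients

For $\gamma\in\mathcal P$, put
$$f_\gamma(u)=\sum_{k\ge1}\log\bigl(1-\lambda_\gamma(u)^{m+2k}\bigr),\qquad r_\gamma=\delta e^{-2\ell(\gamma)}.$$
Let $f_\gamma^{(n)}$ be the homogeneous part of degree $n$ of its Taylor series. By Lemma 5(a) and Cauchy's estimate,
$$|f^{(n)}_\gamma(u)|\le Ce^{-m\ell(\gamma)/4}(|u|/r_\gamma)^n.\tag{11}$$

Put $n_0=\lfloor m/40\rfloor$ and $P_\gamma=\sum_{n<n_0}f_\gamma^{(n)}$. Since $2n_0\le m/20$, estimate (11) gives
$$|P_\gamma(u)|\le Ce^{-m\ell(\gamma)/5}\qquad(|u|\le\delta/2),\tag{12}$$
$$|f_\gamma(u)-P_\gamma(u)|\le Ce^{-m\ell(\gamma)/5}(|u|/\delta)^{n_0}\qquad(|u|\le r_\gamma/2).\tag{13}$$
By Lemma 5(c) and $m\ge40$,
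$$\sum_{\ell(\gamma)\ge t}e^{-m\ell(\gamma)/5}\le Ce^{-mt/8}.\tag{14}$$
So $P_m=\sum_{\gamma\in\mathcal P}P_\gamma$ is a well-defined polynomial, and
$$|P_m(u)|\le Ce^{-m\ell_0/8}\qquad(|u|\le\delta/2).\tag{15}$$

**Proposition 6.** The Taylor coefficients of $E_m-\operatorname{Re}P_m$ at $0$ vanish in all degrees less than $n_0$.

*Proof.* Fix $m$, and let $u\to0$ through filling points. If $\ell(\gamma)\le2L$, then $r_\gamma\ge\delta|u|^{2/5}\ge2|u|$ for small $u$. By Lemmas 4 and 5,
$$E_m(u)=\operatorname{Re}\sum_{\ell(\gamma)\le2L}f_\gamma(u)+O(e^{-mL/4})+O_m(|u|^m).$$
Indeed, each omitted class of $\mathcal P_u$ has length $\ell>L$ and contributes $O(e^{-m\ell/2})$.

By (13), replacing each $f_\gamma$ by $P_\gamma$ costs $O_m(|u|^{n_0})$. By (12) and (14), adding the remaining $P_\gamma$ costs $O(e^{-mL/4})$. Since $e^{-mL/4}=|u|^{m/40}$, we get
$$E_m(u)-\operatorname{Re}P_m(u)=O_m(|u|^{n_0})$$
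at filling points.

Primitive vectors in a given nonzero class of $\mathbb Z^2$ modulo 2 have positive density in large dilates of any disc, by Möbius inversion. Given $\zeta\in(\mathbb C^*)^h$, we can therefore choose permitted slopes with
$$p_i+q_i\tau_i(0)=2\pi\sqrt{-1}\,t/\zeta_i+o(t)\qquad(t\to\infty).$$
The corresponding filling points are $u=\zeta/t+o(1/t)$.

Suppose the real-analytic function $E_m-\operatorname{Re}P_m$ had a lowest nonzero homogeneous term of degree less than $n_0$. That term would vanish at every $\zeta\in(\mathbb C^*)^h$, which is impossible. ∎

### 3.7. End of the proof

Choose a connected, relatively compact open set $D'\subset D$ containing $K$ and the ball $|u|\le\delta$. For large $m$, Propositions 2 and 3 show that $E_m$ is pluriharmonic and at most $Cm^2$ on $D'$. By Proposition 6 and (15), $E_m(0)$ is bounded. Harnack's inequality now gives $|E_m|\le Cm^2$ on compact subsets of $D'$.

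On the ball $|u|\le\delta/2$, the pluriharmonic function $E_m-\operatorname{Re}P_m$ is $O(m^2)$ and vanishes to order $n_0$. Expanding it on complex lines through $0$ shows that it is $O(m^22^{-n_0})$ for $|u|\le\delta/4$. Together with (15), this gives $E_m=O(e^{-cm})$ on that ball.

Finally, the three-spheres inequality bounds a harmonic function on a middle ball by $C a^\theta b^{1-\theta}$. Here $a$ and $b$ bound the function on an inner and an outer ball, and $\theta>0$ depends only on the radii. Apply it along finitely many chains of coordinate balls joining $0$ to the points of $K$. With $b=Cm^2$, exponential decay survives each step, with a smaller $c$. This proves Theorem A. ∎

*Proof of the Corollary.* Choose a long slope $\sigma=(p,q)$ with $\epsilon(\sigma)=(-1)^k$, and solve $pu+qv=2\pi ik$ near $0$. The holonomy of $\sigma$ is $\epsilon(\sigma)(-1)^k=1$. So $\rho_u$ descends to a representation $\rho'$ of the filling $X$, which is hyperbolic because $\sigma$ is long.

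Here $W=\operatorname{Vol}(\rho')+\frac\pi2k\ell$. Formula (9) holds for $\rho'$ and large odd $m$, and the logarithm of its product is $\ell m^2/8+O(m)$. Subtract this from the formula of Theorem A. ∎

## 4. Proof of Theorem B

Put $\xi=V_m\otimes\chi$, and let
$$R(s)=\prod_\gamma\det\bigl(1-\xi(\gamma)e^{-s\ell(\gamma)}\bigr)$$
be its Ruelle zeta function. As in [Mü2], we prove Fried's identity $|R(0)|=T_X(\xi)^2$ and then apply functional equations.

For general non-unitary coefficients, Fried's identity is known up to a factor coming from the generalized kernel of the flat Laplacian [Mü3]. We show that this factor has modulus one for $\xi$.

### 4.1. Two quoted formulas

Let $C$ be a finite-dimensional complex in degrees $0,\dots,3$, with an involution $*:C^p\to C^{3-p}$. Put $d^\sharp=(-1)^p*d*$ on $C^p$, and $\Delta=dd^\sharp+d^\sharp d$. Define
$$r_C(s)=\frac{\det(\Delta_0+s^2+2s)\det(\Delta_0+s^2-2s)\det(\Delta_0+s^2)}{\det(\Delta_1+s^2)}.\tag{16}$$
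If $C$ is acyclic, let $t(C)$ be the square of its torsion in bases $b_0,b_1,*b_1,*b_0$. This does not depend on $b_0$ and $b_1$.

Both $r_C$ and $t(C)$ are multiplicative in exact sequences compatible with $*$. Call an acyclic $C$ *good* if $r_C$ is regular at $0$ and $|r_C(0)|=t(C)$. If $\Delta$ is invertible, then $C$ is good, since both numbers equal $|\det\Delta_0|^3/|\det\Delta_1|$.

On the de Rham complex of $\xi$, the Hodge star defines in the same way the flat Laplacian $\Delta$. Its generalized kernel $\mathcal N$ is a finite-dimensional subcomplex that computes the cohomology. We use two results.

* **Determinant formula** [Sp, Proposition 7.9]. The function $R(s)$ equals $e^{\mathrm{const}\cdot s}$ times the expression (16), formed with zeta-regularized determinants.
* **Cappell–Miller theorem** ([CM, Theorem 10.1]; see [Mü3, §§1, 3] for this form). If $\xi$ is acyclic, then
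$$T_X(\xi)^2=t(\mathcal N)\,|\operatorname{Det}'\Delta_0|^3/|\operatorname{Det}'\Delta_1|.$$
Here $\operatorname{Det}'$ is the regularized determinant with $\mathcal N$ removed.

Therefore, if $\xi$ is acyclic and $\mathcal N$ is good, then $|R(0)|=T_X(\xi)^2$.

### 4.2. The generalized kernel

**Proposition 7.** For large $m$, the representation $\xi$ is acyclic and $\mathcal N$ is good.

*Proof. Step 1: acyclicity.* Let $\mathcal D$ be the operator $d+d^*$ for $V_m$ with its admissible metric, coupled to the flat bundle of $\chi$. In local flat frames it is $(d+d^*)\otimes1$.

Suppose $\mathcal D\omega=0$. Apply (4) componentwise to a fixed finite partition of unity. This gives $\|\omega\|\le Cm^{-1}\|\omega\|$. So for large $m$ the elliptic operator $\mathcal D^2$, which has index zero, is invertible. It is a null-homotopic chain map, so $\xi$ is acyclic.

*Step 2: reduction to principal series.* Let $G=\mathrm{SL}_2(\mathbb C)$, with real Lie algebra $\mathfrak g$ and Casimir element $\Omega$, and now let $K=\mathrm{SU}(2)$. For a $(\mathfrak g,K)$-module $U$, write $C(U)$ for its relative Lie algebra cochain complex. The functor $C$ is exact, and $C(U)$ carries a natural star operator. Kuga's lemma gives $\Delta=-\Omega$ on $C(U)$ [BW, Chapter II].

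Let $\mathcal H$ be the module of smooth $K$-finite maps $f:G\to\mathbb C^r$ with $f(\gamma g)=\chi(\gamma)f(g)$. The de Rham complex of $\xi$ is $C(\mathcal H\otimes V_m)$. Kuga's lemma for admissible metrics [MM] gives
$$\mathcal D^2=\Omega_{V_m}-\Omega_{\mathcal H}.\tag{17}$$

The centre of $U(\mathfrak g)$, acting on $\mathcal H$, commutes with $\Delta$ and so preserves $\mathcal N$. Hence the components of the elements of $\mathcal N$ span a finite-dimensional subspace of $\mathcal H$ that is stable under $K$ and the centre. By Harish-Chandra's theorem, this subspace generates a submodule $\pi$ of finite length.

We have $C(\pi\otimes V_m)=\mathcal N\oplus C'$, with $\Delta$ invertible on $C'$. So it suffices to show that $C(\pi\otimes V_m)$ is good. By multiplicativity, we may replace $\pi$ by a composition factor $\pi'$ with $C(\pi'\otimes V_m)\ne0$. By (17) and Step 1, $\Omega_{\pi'}\ne\Omega_{V_m}$.

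Every irreducible module of $\mathrm{SL}_2(\mathbb C)$ is a principal series module or is finite-dimensional. In the second case it is, in the Grothendieck group, a difference of two principal series modules with the same Casimir eigenvalue [GGV, Chapter III].

So it suffices to treat principal series $I$ with $\Omega_I\ne\Omega_{V_m}$. For these, $C(I\otimes V_m)$ is acyclic, because $\Omega_{V_m}-\Omega_I$ is null-homotopic.

*Step 3: principal series.* Parametrize them as $I(a,b)$, with $a-b\in\mathbb Z$. The module $I(a,b)$ has Casimir eigenvalue $\frac12(a^2+b^2)-1$. Its $K$-types are $V_n$ for $n\in|a-b|+2\mathbb Z_{\ge0}$, each with multiplicity one.

The module $V_m$ has the Casimir eigenvalue of $I(m+1,1)$. The tensor product $I(a,b)\otimes V_m$ has a filtration with quotients $I(a+n,b)$, for $n=m,m-2,\dots,-m$.

The complex $C(I(a',b))$ vanishes except in two cases.

* If $a'=b$, then $C^0$ and $C^1$ are lines with $\Delta=1-b^2$. So $r_C=(s^2-(b+1)^2)(s^2-(b-1)^2)$.
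* If $a'=b\pm2$, then $C^0=0$ and $C^1$ is a line with $\Delta=-(b\pm1)^2$. So $r_C=(s^2-(b\pm1)^2)^{-1}$.

Multiplying these factors, we find for $C=C(I(a,b)\otimes V_m)$ that
$$r_C(s)=\begin{cases}s^2-(b\pm1)^2,& b-a=\pm m,\\ (s^2-(b\mp1)^2)^{-1},& b-a=\pm(m+2),\\ 1,&\text{otherwise.}\end{cases}$$
A zero or pole at $s=0$ forces $a^2=(m+1)^2$ and $b^2=1$, and hence $\Omega_I=\Omega_{V_m}$.

Fix $a-b$ and let $b$ vary. The complexes live on a fixed space with a fixed star, and their differentials vary continuously. So $t(C)$ and $|r_C(0)|$ are both continuous wherever $\Omega_I\ne\Omega_{V_m}$. They agree whenever $\Delta$ is invertible, which excludes only finitely many $b$. Hence they agree wherever $\Omega_I\ne\Omega_{V_m}$. ∎

### 4.3. The functional equation

For $a-b\in\mathbb Z$, define the twisted Selberg zeta function
$$Z_\chi(a,b)=\prod_\gamma\prod_{k,l\ge0}\det\bigl(1-\chi(\gamma)\lambda_\gamma^{a+1+2k}\bar\lambda_\gamma^{b+1+2l}\bigr).$$
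The eigenvalues of $\chi(\gamma)$ and the number of closed geodesics grow at most exponentially with length. So the product converges absolutely for large $\operatorname{Re}(a+b)$, and $\log|F_m(\chi)|=O(e^{-m\ell_0/2})$. The function $Z_\chi$ continues meromorphically in $a+b$.

Combining Spilioti's functional equations for the symmetrized and super zeta functions [Sp, §5] gives, for real $a,b$ away from zeros and poles,
$$\log\left|\frac{Z_\chi(-a,-b)}{Z_\chi(a,b)}\right|=r\operatorname{vol}(X)\,p(a,b)\pm\pi\operatorname{Im}\eta_{a-b}(\chi).\tag{18}$$
Here $p$ comes from the integral of the Plancherel polynomial, normalized as in [Mü2, §3]:
$$p(a,b)=\frac1{8\pi}\Bigl((a-b)^2(a+b)-\frac{(a+b)^3}3\Bigr).$$
The number $\eta_n(\chi)$ is the eta invariant of the Dirac operator twisted by $\chi$ and by an $\mathrm{SU}(2)$-bundle depending on $n$. We put $\eta_0=0$. The sign in (18) does not depend on $\chi$.

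**Lemma 8.** The last term of (18) equals $\dfrac{a-b}{2\pi}\operatorname{Vol}(\chi)$.

*Proof.* The connection $\nabla_t=\nabla+t\omega_\chi$ has curvature $(t^2-t)\omega_\chi^2$. For $t=\frac12$ it is unitary, so its eta invariant is real.

The Atiyah–Patodi–Singer variation formula holds modulo integers for non-unitary connections, by work of Gilkey; see [MZ, §2]. It expresses the change of the eta invariant from $t=\frac12$ to $t=0$ as a Chern–Simons integral. The auxiliary bundle has traceless curvature and $\dim X=3$. So this integral is a constant multiple of $\int_X\operatorname{tr}\omega_\chi^3$.

The last term of (18) is therefore $\kappa_{a-b}\operatorname{Vol}(\chi)$, with $\kappa_{a-b}$ independent of $\chi$. To compute the constant, take $\chi=V_1$. Then $Z_{V_1}(a,b)=Z_1(a+1,b)Z_1(a-1,b)$, where $Z_1$ is the untwisted function. Applying (18) to both sides gives
$$\kappa_{a-b}=p(a+1,b)+p(a-1,b)-2p(a,b)=\frac{a-b}{2\pi}.\qquad∎$$

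### 4.4. End of the proof

Telescoping the Euler products gives
$$R(s)=\frac{Z_\chi(s-m-1,s-1)\,Z_\chi(s+m+1,s+1)}{Z_\chi(s-m-1,s+1)\,Z_\chi(s+m+1,s-1)},\qquad F_m(\chi)=\frac{Z_\chi(m+1,-1)}{Z_\chi(m+1,1)}.$$
For large $m$, the values $Z_\chi(m+1,\pm1)$ are convergent nonzero products. Also
$$p(m+1,1)-p(m+1,-1)=-2c_m.$$
Hence (18) and Lemma 8 give
$$\log|R(0)|=-2\log|F_m(\chi)|-2rc_m\operatorname{vol}X+\frac{m-(m+2)}{2\pi}\operatorname{Vol}(\chi).$$
By Proposition 7, the left side is $2\log T_X(V_m\otimes\chi)$. This proves Theorem B. ∎
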